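\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
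\DeclareMathOperator{\type}{type}

\begin{document}

\title{Multisummability in Carleman ultraholomorphic classes\\
for levels with equal growth indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop a multisummability theory for finitely many weight sequences with no
restriction on their growth indices. In particular, it separates the levels $1$ and $1^+$
of difference equations. Sectors are replaced by curvilinear regions, whose size is
measured by a conformal map. For the resulting notion of summability we prove an optimal
Tauberian theorem: a divergent series is never summable for two nonequivalent sequences
admitting nonzero proximate orders. This answers a question of Jim\'enez-Garrido,
Kamimoto, Lastra and Sanz. We characterize multisummable series by decomposition, by
quasi-functions and by iterated Laplace transforms, and obtain a formula for the multisum.
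\end{abstract}

\section{Introduction}

The purpose of this paper is to extend multisummability in Carleman ultraholomorphic
classes to levels whose growth indices coincide. The theory of J.~Jim\'enez-Garrido,
S.~Kamimoto, A.~Lastra and J.~Sanz~\cite{JKLS} needs distinct indices, and these authors
leave open the problem of redefining summability so that a Tauberian theorem holds for
equal ones. We give such a definition and build the corresponding theory. Let us first
recall the context.

The $k$-summability of J.-P.~Ramis~\cite{Ramis} rests on Watson's lemma: a Gevrey
expansion of order $1/k$ determines a function in a sector of opening greater than
$\pi/k$. By the Tauberian theorem of Ramis, a divergent series cannot be $k$-summable, in
all but finitely many directions, for two values of $k$. Different levels must therefore
be combined. This can be done by J.~\'Ecalle's accelerations, by the quasi-functions of
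B.~Malgrange and J.-P.~Ramis~\cite{MR}, or by W.~Balser's decomposition into summable
series, and the three procedures are equivalent (see~\cite{Balser,MR}).

A.~Lastra, S.~Malek and J.~Sanz~\cite{LMS} replaced the Gevrey sequence by a weight
sequence $\M$ admitting a nonzero proximate order. The part of $1/k$ is then played by the
growth index $\omega(\M)$. For such sequences, \cite[Th.~3.11]{JKLS} gives the Tauberian
theorem when the indices differ, and \cite[Th.~4.23 and~5.14]{JKLS} give the three
descriptions of multisummability for distinct indices smaller than~$2$. If instead
$\bL\precsim\M$ and $\omega(\bL)=\omega(\M)$, every $\bL$-summable series is
$\M$-summable~\cite[Th.~3.12]{JKLS}. The Tauberian theorem then fails, and the two levels
merge into one.

Equal indices occur for difference equations, where the sequence $(p!)$ of level $1$
coexists with a sequence behaving like $(p/\log p)^p$, of level $1^+$. For this pair much
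is known. B.L.J.~Braaksma, B.F.~Faber and G.K.~Immink~\cite{BFI} summed the formal
solutions of a class of linear equations. Immink~\cite{Im01,Im08,Im11} introduced weak
Borel sums on domains with curved boundaries and proved accelero-summability for nonlinear
equations, using \'Ecalle's weak accelerations~\cite{Ecalle}. These works are the closest
to ours, and we take from them the idea that the domain of the sum has to be bent.
Recently A.~Kiro~\cite{Kiro} has extended Nevanlinna's theorem and quasianalytic
continuation to general moment methods. We know of no Tauberian theorem or decomposition
theorem that separates general sequences with the same index.

In Section~\ref{s.prelim} we consider regions $G$ bounded by two asymptotically radial
curves, and the growth function $h_G$ of their conformal map onto a half-plane. The
condition ``opening greater than $\pi\omega(\M)$'' is replaced by $h_G=o(\omega_\M)$,
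where $\omega_\M$ is the associated function of $\M$, and the sum is required to be
tempered up to the edges of $G$. Section~\ref{s.taub} contains a relative Watson's lemma
and the definition of the class $\C\{z\}^\sharp_\M$ of finely $\M$-summable series, in
which the finitely many singular directions become singular regions.
Theorem~\ref{t.taub} states that, for $\M$ admitting a nonzero proximate order and for an
arbitrary weight sequence $\bL$,
$$
\C\{z\}^\sharp_\M\cap\C[[z]]_\bL=\C\{z\}\quad\text{if and only if}\quad
\M\precsim\bL\ \text{ fails}.
$$
Section~\ref{s.multi} is devoted to multisummability in a chain of regions. The main
result, Theorem~\ref{t.main}, gives the equivalence of the three descriptions, the
structure of differential algebra and the reconstruction formula. The indices may coincide
and may exceed $2$, and the classes of~\cite{JKLS} are recovered when the regions are
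sectors. By Corollary~\ref{c.arb}, uniqueness and reconstruction of the sum need neither
comparability nor regularity of the sequences. In Section~\ref{s.ex} we exhibit a series
arising from difference equations which is multisummable with the levels $1$ and $1^+$
along the positive axis, needs both of them, and is not multisummable there in the sense
of~\cite{JKLS}.

Two limits of these results should be mentioned. We show that finely summable series form
an algebra only when their singular regions are taken in a totally ordered family
(Remark~\ref{r.alg}); Theorem~\ref{t.main} is not affected by this. Also, our transforms
are not built from the moment kernels of~\cite{JKLS}. They are ordinary Laplace transforms
in the conformal variables, which serve as critical times in \'Ecalle's sense.

\section{Preliminaries}\label{s.prelim}

Formal series are written in the variable $z$. Functions are written in the variable
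$x=1/z=e^w$, $w=t+i\theta$, on the Riemann surface of the logarithm, and
$\db=\partial/\partial\overline w$. The letters $A,C,c$ denote positive constants and
$\ell$ a positive integer; their values may change from line to line. We write
$\phi\lesssim\psi$ if $\phi\le C\psi$ for large values of the variable, and
$\phi\asymp\psi$ if also $\psi\lesssim\phi$. A positive function $\phi$ is \emph{almost
increasing} if $\phi(r)\lesssim\phi(s)$ for $r\le s$, and \emph{doubling} if
$\phi(s)\lesssim\phi(r)$ for $r\le s\le2r$.

\subsection{Weight sequences and asymptotic expansions}

A \emph{weight sequence} is a positive sequence $\M=(M_p)_{p\in\N_0}$ with $M_0=1$ whose
quotients $m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity. Then $M_p^{1/p}$ is
nondecreasing, tends to infinity and is at most $m_p$. The associated function is
$$
\omega_\M(r):=\sup_{p}\log\frac{r^p}{M_p}=\int_0^r\#\{p:m_p\le s\}\,\frac{ds}{s}.
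$$
It satisfies $\omega_\M(m_p)=\log(m_p^p/M_p)$ and $\log r=o(\omega_\M(r))$. We write
$\bL\precsim\M$ if $L_p\le A^pM_p$ for all $p$. Equivalently,
$\omega_\M(r/A)\le\omega_\bL(r)$ for some $A$ and all large $r$. If also $\M\precsim\bL$,
the sequences are \emph{equivalent}. For these facts see~\cite{Man} and
\cite[Sect.~2]{JKLS}.

We say that $\M$ \emph{admits a nonzero proximate order} if $\omega_\M(r)\asymp r^{k(r)}$,
where $k(r)\to k\in(0,\infty)$ and $rk'(r)\log r\to0$. Its \emph{growth index} is then
$\omega(\M)=1/k$, and both $\omega_\M(r)/r^{k-\ep}$ and $r^{k+\ep}/\omega_\M(r)$ are almost
increasing for every $\ep>0$. By a theorem of L.S.~Maergoiz~\cite[Th.~2.4]{Mae}, in any
sector bisected by the positive axis there is a holomorphic function $V$, positive on that
axis, such that
\begin{equation}\label{e.mae}
V(r)\asymp\omega_\M(r),\qquad V(rx)/V(r)\to x^k\ \text{ locally uniformly as }r\to\infty.
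\end{equation}

Large openings will require a ramification, so we fix $q\in\N$. The algebra
$\C[[z^{1/q}]]_\M$ consists of the series $\wh f=\sum_{\nu\in\N_0/q}a_\nu z^\nu$ with
$|a_\nu|\le CA^\nu M_{\lfloor\nu\rfloor}$. For such a series and a function $u$, not
necessarily holomorphic, we say that $u\sim_\M\wh f$ \emph{uniformly} on a subset of
$\{|x|\ge1\}$ if there
$$
\Big|u(x)-\sum_{\nu<p}a_\nu x^{-\nu}\Big|\le CA^pM_p|x|^{-p},\qquad p\in\N_0 .
$$
This relation is compatible with sums and products. For holomorphic functions it is also
compatible with $z\,d/dz$, on passing to smaller sectors. For $\wh f=0$ it means that
$|u(x)|\le Ce^{-\omega_\M(|x|/A)}$.

Instead of the Borel--Ritt theorem we use an almost holomorphic extension, in the manner
of E.M.~Dyn'kin~\cite{Dyn}.

\begin{lemma}\label{l.dyn}
For every $\wh f\in\C[[z^{1/q}]]_\M$ there is a smooth function $D$ such that
$D\sim_\M\wh f$ and $\db D\sim_\M0$ uniformly on $\{|x|\ge1\}$.
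\end{lemma}

\begin{proof}
The blocks $P_j=\sum_{j\le\nu<j+1}a_\nu x^{-\nu}$ satisfy $|P_j|\le C\tau_j$, where
$\tau_j=A^jM_j|x|^{-j}$. Let $0\le\psi\le1$ be smooth, equal to $0$ on $[0,1]$ and to $1$
on $[2,\infty)$. Put $\psi_j=\psi(|x|/(2Am_j))$ and $D=\sum_j\psi_jP_j$, a locally finite
sum. Note that $\tau_{j+1}/\tau_j=Am_j/|x|$. Hence $\tau_j\le2^{p-j}\tau_p$ if $j\ge p$
and $\psi_j\ne0$, while $\tau_j\le4^{p-j}\tau_p$ if $j<p$ and $\psi_j\neq1$. So both
$D-\sum_{j<p}P_j$ and $\db D$ are bounded by $C4^p\tau_p$.
\end{proof}

\subsection{Regions and their growth functions}

\begin{defi}
A \emph{region} is a set
$$
G=\{e^{t+i\theta}:\ t>t_0,\ \theta^-(t)<\theta<\theta^+(t)\},
$$
where the \emph{edges} $\theta^-<\theta^+$ are $C^2$ functions on $[t_0,\infty)$ with
bounded second derivatives and $\theta^\pm(t)\to d\pm\pi\gamma/2$, for some $d\in\R$ and
$\gamma>0$. We call $d$ the \emph{bisector} and $\pi\gamma$ the \emph{opening}. We put
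$$
G(r):=G\cap\{|x|>r\},\qquad
\delta_G(x):=\min\{1,\ \theta-\theta^-(t),\ \theta^+(t)-\theta\}.
$$
\end{defi}

Regions, their inclusions and the functions on them are understood as germs at infinity.
A function $u$ is \emph{tempered} in $G$ if $|u|\le C(|x|/\delta_G)^\ell$ on some $G(r)$.
We write $u\sim_\M\wh f$ \emph{in} $G$ if, for every $\ep>0$, this holds uniformly on
$G(r)\cap\{\delta_G\ge\ep\}$ for some $r$. When $\wh f=0$ we say that $u$ is
\emph{$\M$-flat in} $G$. All these properties pass to subregions.

For each region we fix a conformal map $X=X_G$ onto the half-plane $\{\Re X>0\}$ such that
$X\to\infty$ as $|x|\to\infty$. The \emph{growth function} of $G$ is
$h_G(r):=|X(re^{id})|$. The next lemma belongs to the classical theory of conformal maps
of strips (cf.~\cite{War}).

\begin{lemma}\label{l.geo}
Let $G$ be a region of opening $\pi\gamma$.
\begin{enumerate}[(i)]
\item We have $rh_G'(r)/h_G(r)\to1/\gamma$. Uniformly as $|x|\to\infty$ in $G$,
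$$
|X|/h_G(|x|)\to1,\qquad |dX/dw|\asymp|X|,\qquad \Re X\asymp h_G(|x|)\,\delta_G(x).
$$
\item If $G'\subset G$ is a region, then
$h_{G'}(r)/h_G(r)\asymp\exp\int^{\log r}\beta(t)\,dt$ for a continuous function
$$
\beta\asymp(\theta_G^+-\theta_{G'}^+)+(\theta_{G'}^--\theta_G^-)\ge0 .
$$
In particular, $h_{G'}/h_G$ is almost increasing.
\item If $\M$ admits a nonzero proximate order, there is a region $\Sigma$ with bisector
$0$ and $h_\Sigma\asymp\omega_\M$.
\item If $\theta^\pm(t)=d\pm(\pi/2-\alpha_\pm/t)$ with $\alpha_\pm\in\R$, then
$h_G(r)\asymp r(\log r)^{(\alpha_++\alpha_-)/\pi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Regard $W=\log X$ as a function of $w$. The harmonic function $\Im W$ is bounded, and
equals $\pm\pi/2$ on the edges for large $t$. The edges are uniformly $C^2$, so the
gradient of $\Im W$ is bounded and uniformly H\"older continuous up to them for
large~$t$ \cite[Cor.~8.36]{GT}. Any limit of horizontal translates of $\Im W$ is a bounded
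harmonic function in $|\theta-d|<\pi\gamma/2$ with boundary values $\pm\pi/2$, and so
equals $(\theta-d)/\gamma$. Thus $dW/dw\to1/\gamma$ uniformly, which gives~(i).

Let $w_\pm(\tau)=W^{-1}(\tau\pm i\pi/2)$. Let $U$ be holomorphic in $G$, and $C^1$ up to
the edges with $dU/dw$ bounded. By the Cauchy--Riemann equations, the derivative in $\tau$
of $\int_{-\pi/2}^{\pi/2}\Re U(W^{-1}(\tau+iy))\,dy$ is
$\Im U(w_+(\tau))-\Im U(w_-(\tau))$. Therefore
\begin{equation}\label{e.flux}
\pi\Re U(\log r+id)=\int^{\log h_G(r)}\big(\Im U(w_+(\tau))-\Im U(w_-(\tau))\big)d\tau+O(1).
\end{equation}

(ii) Apply \eqref{e.flux} in $G'$ to $U=\log X_{G'}-\log X_G$. Since
$\partial_\theta\Im\log X_G\asymp1$, we have $\Im U\asymp\theta_G^+-\theta_{G'}^+$ on the
upper edge of $G'$ and $-\Im U\asymp\theta_{G'}^--\theta_G^-$ on the lower one. Along
each edge $d\tau/dt$ has a positive limit, and a change of variable gives the claim.

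(iii) Take $V$ as in \eqref{e.mae}, in a sector of opening greater than $\pi/k$, and put
$v(w)=\log V(e^w)$. On closed substrips we have $\Im v\to k\theta$, $v'\to k$ and
$v''\to0$ as $t\to\infty$. So the equations $\Im v=\pm\pi/2$ define the edges of a region
$\Sigma$. Now \eqref{e.flux} with $U=v-\log X_\Sigma$ gives $h_\Sigma\asymp V$.

(iv) For $U=w+\pi^{-1}(\alpha_++\alpha_-)\log w-W$, the integrand in \eqref{e.flux} is
$O(\tau^{-2})$.
\end{proof}

By (ii), $h_G$ depends only on the germ of $G$, up to $\asymp$. In the $X$-plane we use
the notation
$$
H_\sigma:=\{\Re X>0,\ |X|>\sigma\}\quad(\sigma\ge1),\qquad \rho(X):=|X|^2/\Re X\ge|X| .
$$
By (i), $H_{2h_G(r)}\subset X(G(r))\subset H_{h_G(r)/2}$ for large $r$, and each of $\rho$
and $|x|/\delta_G$ is bounded by a power of the other. So temperedness may be expressed by
means of $\rho$. Moreover, in estimates containing an unspecified power of $\rho$ it does
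not matter whether $\db$ is taken in $w$ or in~$X$. We pass freely between the variables
$x$ and $X$.

\subsection{$\M$-summability in a region}

The following form of the two-constants theorem propagates smallness from one scale to the
smaller ones.

\begin{lemma}\label{l.back}
Let $G$ be a region, $|\theta_0-d|<\pi\gamma/2$, $\ep>0$ and $\ell\in\N$. There are
$A,C,c,\ell'$ such that the following holds for all large $r$, all $s\ge Ar$ and all
$K,T>0$. If $F$ is holomorphic in $G(r)$, $|F|\le K(|x|/\delta_G)^\ell$ there, and
$|F(ye^{i\theta_0})|\le Ke^{-Th_G(s)}$ for $s\le y\le2s$, then
$$
|F(x)|\le CK|x|^{\ell'}e^{-cTh_G(|x|)}\qquad\text{for }\ Ar\le|x|\le s,\ \ \delta_G(x)\ge\ep .
$$
In particular, for a fixed $F\not\equiv0$ the possible values of $T$ stay bounded as
$s\to\infty$.
\end{lemma}

\begin{proof}
Write $h=h_G$, $\sigma=2h(r)$ and $\Pi=\{\Re X>\sigma\}$. For suitable $C\ge1$ and $N$,
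the function $\Phi=F/(CKX^N)$ is bounded by $1$ in $\Pi$. If $A$ is large, then
$\Re X-\sigma\asymp h(|x|)$ at the points under consideration and on the arc
$Y(y)=X(ye^{i\theta_0})$, $s\le y\le2s$. Consider the Green potential in $\Pi$
$$
P(X)=\frac1{2s}\int_s^{2s}
\log\Big(1+\frac{4(\Re X-\sigma)(\Re Y(y)-\sigma)}{|X-Y(y)|^2}\Big)dy .
$$
The integrand is at most $2\log(1+Ch(s)/|X-Y(y)|)$, and $d|Y|/dy\asymp h(s)/s$. Hence
$P\le C$. The maximum principle in $\Pi$ minus the arc gives
$\log|\Phi|\le-cTh(s)P$. Finally, at the points under consideration
$|X-Y(y)|\lesssim h(s)$, so that $P(X)\ge ch(|x|)/h(s)$.
\end{proof}

We deduce a Watson's lemma for regions. Results of this kind for curvilinear strips go
back to S.~Mandelbrojt~\cite{Man}.

\begin{pro}\label{p.watson}
Let $\M$ be a weight sequence and $G$ a region. The only tempered holomorphic $\M$-flat
function in $G$ is $0$ if and only if $\omega_\M/h_G$ is unbounded.
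\end{pro}

\begin{proof}
Lemma~\ref{l.back} applies to such a function with $T=\omega_\M(s/A)/h_G(s)$. As $h_G$ is
doubling, $T$ is unbounded whenever $\omega_\M/h_G$ is. Conversely, if
$\omega_\M\lesssim h_G$, then $e^{-X}$ is bounded, and it is $\M$-flat by
Lemma~\ref{l.geo}(i).
\end{proof}

\begin{defi}\label{d.sum}
Let $\M$ be a weight sequence. A region $G$ is
\begin{itemize}
\item \emph{$\M$-critical} if $h_G\asymp\omega_\M$;
\item \emph{$\M$-wide} if $h_G=o(\omega_\M)$;
\item \emph{adapted to $\M$} if it is $\M$-wide, $\omega_\M/h_G$ is almost increasing and
$\omega_\M$ is doubling.
\end{itemize}
A series $\wh f\in\C[[z^{1/q}]]_\M$ is \emph{$\M$-summable in} an $\M$-wide region $G$ if
there is a tempered holomorphic function $f$ with $f\sim_\M\wh f$ in $G$. This function is
unique by Proposition~\ref{p.watson}, and we call it the \emph{sum} of $\wh f$ in $G$.
\end{defi}

By Lemma~\ref{l.geo}(ii), a region containing an adapted one is adapted. Suppose that some
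region is adapted to $\M$. Then bounds of the forms $Ce^{-\omega_\M(|x|/A)}$ and
$C|x|^\ell e^{-c\,\omega_\M(|x|)}$ are interchangeable, and we use this without further
comment.

\begin{rema}\label{r.old}
Let $\M$ admit a nonzero proximate order.
\begin{enumerate}[(i)]
\item Every region of opening greater than $\pi\omega(\M)$ is adapted to $\M$. A series is
$\M$-summable in direction $d$ in the sense of \cite{LMS,JKLS} if and only if it is
$\M$-summable in some such sector with bisector $-d$.
\item There are also adapted regions of opening exactly $\pi\omega(\M)$: by
Lemma~\ref{l.geo}(ii) and (iii), it suffices to add $1/t$ to the upper edge of a critical
region.
\item If $\omega_\M=o(\omega_\bL)$, an $\M$-critical region is $\bL$-wide but not
$\M$-wide, even when the indices agree. This is how regions tell such levels apart.
\end{enumerate}
\end{rema}

\section{Tauberian theorems}\label{s.taub}

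\subsection{Quasi-functions and relative Watson's lemma}

For a function $u$ on some $H_\sigma$ we put
$\type(u):=\limsup X^{-1}\log|u(X)|$, where $X\to+\infty$ along the real axis. We recall
the Phragm\'en--Lindel\"of theorem in the following form: if $F$ is holomorphic and
$|F|\le K$ in $\{\Re X>\eta\}$, and $\type(F)\le-T\le0$, then
$|F(X)|\le Ke^{-T(\Re X-\eta)}$.

We also need a standard weighted Cauchy transform. Let $\varphi$ be smooth in an open set
$\Omega\subset H_1$, with $|\varphi|\le K\rho^\ell$, and set
$$
S\varphi(X):=\frac1\pi\iint_\Omega\Big(\frac{2\Re Y}{X+\overline Y}\Big)^{\ell}
\Big(\frac XY\Big)^{2\ell+2}\frac{\varphi(Y)}{X-Y}\,dA(Y).
$$
The weight is holomorphic in $X$ and equals $1$ at $X=Y$. The integrand is at most
$2^\ell K\rho(X)^{\ell+2}|Y|^{-2}|X-Y|^{-1}$ in modulus. Hence $S\varphi$ is smooth in
$\Omega$, and there
\begin{equation}\label{e.S}
\partial_{\overline X}S\varphi=\varphi,\qquad |S\varphi|\le C_\ell K\rho^{\ell+2}.
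\end{equation}

\begin{lemma}\label{l.PL}
Let $T\ge0$, and let $u$ be smooth in $H_\sigma$ with $|u|\le K\rho^\ell$ and
$|\partial_{\overline X}u|\le K\rho^\ell e^{-T\Re X}$. With constants $C_\ell$ depending
only on $\ell$, the following hold.
\begin{enumerate}[(i)]
\item There is a holomorphic function $F$ in $H_\sigma$ with
$|F-u|\le C_\ell K\rho^{\ell+2}e^{-T\Re X}$.
\item If $\type(u)\le-T$, then $|u|\le C_\ell K\rho^{\ell+2}e^{-T\Re X/4}$ in
$H_{2\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) take $F=u-e^{-TX}S(e^{TX}\partial_{\overline X}u)$. For (ii) it is enough to
estimate this $F$, which satisfies $\type(F)\le-T$ and $|F|\le C_\ell K\rho^N$ with
$N=\ell+2$. The function $Z=X-\sigma^2/X$ maps $H_\sigma$ conformally onto $\{\Re Z>0\}$,
and
$$
\Re Z=(1-\sigma^2|X|^{-2})\Re X,\qquad |X|/\sqrt2\le|Z+\sigma|\le3|X| .
$$
So $F/(Z+\sigma)^{2N}$ is bounded by $C_\ell K\eta^{-N}$ in $\{\Re Z>\eta\}$, for each
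$\eta>0$. By Phragm\'en--Lindel\"of it is bounded there by
$C_\ell K\eta^{-N}e^{-T(\Re Z-\eta)}$. At a point of $H_{2\sigma}$ we have
$\Re Z\ge\frac34\Re X$, and we choose $\eta=\Re Z/2$.
\end{proof}

\begin{defi}
Let $G$ be adapted to $\bL$. An \emph{$\bL$-quasi-function} in $G$ is a smooth tempered
function $u$ such that
$$
|\db u|\le C(|x|/\delta_G)^\ell\exp\big(-c\,\omega_\bL(|x|)\,\delta_G(x)\big).
$$
These functions form an algebra, denoted by $\cQ_\bL(G)$.
\end{defi}

This is a Dolbeault version of the notion in~\cite{MR}: tempered holomorphic functions on
overlapping sectors, with $\bL$-flat differences, are glued into a quasi-function by a
partition of unity in $\theta$. For $G$ adapted to $\bL$ we put
$$
\lambda(\sigma)=\lambda_{\bL,G}(\sigma):=\omega_\bL(h_G^{-1}(\sigma))/\sigma .
$$
This function is almost increasing and doubling, it tends to infinity, and
$\omega_\bL(|x|)\delta_G(x)\asymp\lambda(|X|)\Re X$. Consequently:
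\begin{equation}\label{e.unif}
\begin{minipage}{0.86\linewidth}
given $u\in\cQ_\bL(G)$, there are $\ep_0,K,\ell$ such that the hypotheses of
Lemma~\ref{l.PL} hold for all large $\sigma$ and all $0\le T\le\ep_0\lambda(\sigma)$.
\end{minipage}
\end{equation}

\begin{theo}[Relative Watson's lemma]\label{t.relW}
Let $G$ be adapted to $\bL$. A quasi-function $u\in\cQ_\bL(G)$ is $\bL$-flat in $G$ if and
only if $\type(u)=-\infty$. In particular, if $G$ is $\M$-wide and $u$ is $\M$-flat in
$G$, then $u$ is $\bL$-flat in $G$.
\end{theo}

\begin{proof}
An $\M$-flat function in an $\M$-wide region has type $-\infty$, and this applies also to
$\M=\bL$. Conversely, let $\type(u)=-\infty$. Given a large $X$, use \eqref{e.unif} and
Lemma~\ref{l.PL}(ii) with $\sigma=|X|/3$. We get
$|u(X)|\le C\rho^{\ell+2}e^{-c\lambda(|X|)\Re X}$, so $u$ is $\bL$-flat.
\end{proof}

\begin{cor}\label{c.relW}
Let $\bL\precsim\M$, and let $G$ be $\M$-wide and adapted to $\bL$. If
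$\wh f\in\C[[z^{1/q}]]_\bL$ is $\M$-summable in $G$, then it is $\bL$-summable in $G$ with
the same sum.
\end{cor}

\begin{proof}
Apply the theorem to the difference between the sum and the function of
Lemma~\ref{l.dyn} for $\bL$.
\end{proof}

\subsection{Tauberian theorem for sequences with arbitrary indices}

In this subsection $q=1$ and $\M$ admits a nonzero proximate order, so $\M$-critical
regions exist and have opening $\pi\omega(\M)$. We write $\Sigma\le\Sigma'$ if
$\theta^-_\Sigma\le\theta^-_{\Sigma'}$ and $\theta^+_\Sigma\le\theta^+_{\Sigma'}$ for
large $t$. In that case $[\Sigma,\Sigma']$ denotes the region with edges $\theta^-_\Sigma$
and $\theta^+_{\Sigma'}$.

In the classical theory, the sum between two consecutive singular directions lives on
$[\Sigma,\Sigma']$, where $\Sigma$ and $\Sigma'$ are the sectors of opening
$\pi\omega(\M)$ that these directions bisect. We refine this picture as follows.

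\begin{defi}\label{d.fine}
A series $\wh f\in\C[[z]]_\M$ is \emph{finely $\M$-summable} if there are $N\in\N$ and
$\M$-critical regions $\Sigma_k$, $k\in\Z$, such that for every $k$:
\begin{enumerate}[(i)]
\item $\Sigma_{k-1}\le\Sigma_k$ and $\Sigma_{k+N}=e^{2\pi i}\Sigma_k$;
\item $G_k:=[\Sigma_{k-1},\Sigma_k]$ is $\M$-wide, and $\wh f$ is $\M$-summable in $G_k$.
\end{enumerate}
The $\Sigma_k$ are called \emph{singular regions}, and the set of these series is denoted
by $\C\{z\}^\sharp_\M$.
\end{defi}

Several singular regions may have the same bisector. The set $\C\{z\}^\sharp_\M$ depends
only on the equivalence class of $\M$ and contains the convergent series $\C\{z\}$. It is
contained in the class $\C\{z\}_\M$ of series which are $\M$-summable in all but finitely
many directions modulo $2\pi$.

\begin{theo}\label{t.taub}
Let $\M$ admit a nonzero proximate order, and let $\bL$ be any weight sequence. Then
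$\C\{z\}^\sharp_\M\cap\C[[z]]_\bL=\C\{z\}$ if and only if $\M\precsim\bL$ does not hold.
\end{theo}

We write $\omega=\omega_\M$ and keep the notation of Definition~\ref{d.fine}. Let $d_k$
and $\theta_k^\pm$ be the bisector and the edges of $\Sigma_k$, and let $f_k$ be the sum
of $\wh f$ in $G_k$. We call a function $\psi$ \emph{negligible along} the direction $d$
if there are $s_n\to\infty$ and $\Lambda_n\to\infty$ such that
\begin{equation}\label{e.negl}
|\psi(re^{id})|\le e^{-\Lambda_n\omega(s_n)},\qquad s_n\le r\le2s_n .
\end{equation}
The main step is to show that Stokes jumps lying over the same direction cannot almost
cancel, not even on a sparse set of scales, unless they cancel exactly.

\begin{lemma}\label{l.jumps}
Let $i<j$ and $d_i=\dots=d_{j-1}=d$. If $f_j-f_i$ is negligible along $d$, then $f_j=f_i$
in $G_i\cap G_j$.
\end{lemma}

\begin{proof}
We argue by induction on $j-i$. Suppose that $\psi=f_j-f_i$ satisfies \eqref{e.negl} and
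is not zero. It is tempered and $\M$-flat in the region $\Delta=G_i\cap G_j$, whose edges
are $\theta^-_{j-1}$ and $\theta^+_i$. We apply Lemma~\ref{l.geo}(ii) to
$\Delta\subset\Sigma_i$, and to $\Sigma_k\subset G_k$ for $i<k<j$. This gives
\begin{align*}
h_\Delta&\asymp\mu\,\omega,&\mu(r)&=\exp\int^{\log r}\beta,&
\beta&\asymp\theta^-_{j-1}-\theta^-_i,\\
h_{G_k}&\asymp\omega/\mu_k,&\mu_k(r)&=\exp\int^{\log r}\beta_k,&
\beta_k&\asymp\theta^-_k-\theta^-_{k-1}.
\end{align*}
The functions $\mu$ and $\mu_k$ are continuous and nondecreasing, and
$\beta\asymp\sum_{i<k<j}\beta_k$.

Fix a small $\ep>0$. Lemma~\ref{l.back} in $\Delta$, with $T\asymp\Lambda_n/\mu(s_n)$,
shows that $\Lambda_n\lesssim\mu(s_n)$ and that
\begin{equation}\label{e.prop}
|\psi(x)|\le C|x|^\ell\exp\Big(-c\Lambda_n\frac{\mu(|x|)}{\mu(s_n)}\,\omega(|x|)\Big),
\qquad r_0\le|x|\le s_n,\quad|\theta-d|\le\ep,
\end{equation}
with constants independent of $n$. If $j=i+1$, then $\mu$ is constant, and we already have
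a contradiction.

Let $j>i+1$. Since $\Lambda_n\lesssim\mu(s_n)$, for large $n$ there is $r_n<s_n$ with
$\mu(s_n)/\mu(r_n)=\Lambda_n^{1/2}$, and $r_n\to\infty$. Since $\beta\asymp\sum\beta_k$,
after passing to a subsequence there is $k$ with $i<k<j$ such that
$$
\Lambda_n':=\min\big\{\Lambda_n^{1/2},\ \mu_k(s_n)/\mu_k(r_n)\big\}\to\infty .
$$
Let $\vartheta(\theta)$ be smooth, equal to $0$ for $\theta\le d$ and to $1$ for
$\theta\ge d+\ep$. As the singular regions are ordered,
$$
u:=(1-\vartheta)f_i+\vartheta f_j-f_k
$$
is well defined and tempered in $G_k$. It is $\M$-flat, so $\type(u)=-\infty$ in the
variable $X=X_{G_k}$. Moreover $\db u$ is supported in $|\theta-d|\le\ep$, where
$|\db u|\le C|\psi|$.

Put $h=h_{G_k}$ and $T_n=\Lambda_n'\mu_k(r_n)$. We claim that
$$
|\db u|\le C|x|^\ell e^{-cT_nh(|x|)},\qquad|x|\ge r_n .
$$
For $r_n\le|x|\le s_n$ this follows from \eqref{e.prop}, because there
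$\Lambda_n^{1/2}\omega\gtrsim T_nh$. For $|x|\ge s_n$ it follows from
$|\psi|\le Ce^{-c\,\omega(|x|)}$, because there $\omega\gtrsim\mu_k(s_n)h\ge T_nh$.

We may therefore apply Lemma~\ref{l.PL}(ii) with $\sigma=2h(r_n)$ and $T=cT_n$. Since
$T_nh(r_n)\asymp\Lambda_n'\omega(r_n)$, we obtain
$$
|u(re^{id})|\le Cr^\ell e^{-c\Lambda_n'\omega(r_n)},\qquad Ar_n\le r\le2Ar_n .
$$
On this ray $u=f_i-f_k$, so $f_k-f_i$ is negligible along $d$. By induction $f_k=f_i$.
Then $f_j-f_k=\psi$ on the ray, and by induction again $f_j=f_k$. Hence $\psi=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.taub}]
Suppose that $\M\precsim\bL$ fails, and let $\wh f=\sum a_pz^p$ belong to the
intersection. Call $k$ \emph{principal} if $d_{k-1}<d_k$, and let $i<j$ be consecutive
principal indices. Then $d_i=\dots=d_{j-1}=:d$, and we show that $f_j-f_i$ is negligible
along $d$.

Choose $A$ such that $|a_p|\le CA^pL_p$, and such that the $\M$-asymptotic estimates of
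$f_i$ and $f_j$ on the ray $\theta=d$ hold with the constant $A$. By hypothesis there are
$p_n\to\infty$ for which
$$
R_n:=2AL_{p_n}^{1/p_n}\quad\text{and}\quad S_n:=eAM_{p_n}^{1/p_n}
\quad\text{satisfy}\quad S_n/R_n\to\infty .
$$
As $L_p^{1/p}$ is nondecreasing, the partial sums $P_n=\sum_{p<p_n}a_px^{-p}$ are bounded
by $2C$ for $|x|\ge R_n$. For $k=i,j$ we also have $|f_k-P_n|\le Ce^{-p_n}$ on the ray,
for $|x|\ge S_n$.

Next, $\omega(S_n)\lesssim p_n$. Indeed, take $B>1$ with $\omega(r/B)\le\omega(r)/2$ for
large $r$. Then $\omega(m_p)\le2(\omega(m_p)-\omega(m_p/B))\le2p\log B$, while
$S_n\le eAm_{p_n}$ and $\omega$ is doubling.

We apply Lemma~\ref{l.back} to $f_k-P_n$ in $G_k(R_n)$, with $s=S_n$. For a suitable $A'$
it gives
$$
|(f_k-P_n)(re^{id})|\le Cr^\ell\exp\Big(-c\,\omega(S_n)\frac{h_{G_k}(R_n)}{h_{G_k}(S_n)}\Big),
\qquad A'R_n\le r\le2A'R_n .
$$
Since $k$ is principal, $G_k$ has opening greater than $\pi\omega(\M)$. So
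$r^{-\alpha}\omega(r)/h_{G_k}(r)$ is almost increasing for some $\alpha>0$, and the last
exponent is at most $-c(S_n/R_n)^\alpha\omega(R_n)$. Thus $f_j-f_i$ is negligible, and
$f_j=f_i$ by Lemma~\ref{l.jumps}.

Consequently, the sums $f_k$ with principal $k$, restricted to the sectors
$d_{k-1}\le\theta\le d_k$, glue into a bounded holomorphic function for large $|x|$. It is
single-valued, because $f_{k+N}(e^{2\pi i}x)=f_k(x)$ by Proposition~\ref{p.watson}. Hence
it is holomorphic at $z=0$, and $\wh f$ converges.

For the converse it suffices to find a divergent element of $\C\{z\}^\sharp_\M$. Let
$\Sigma$ be $\M$-critical with bisector $0$. The function $\varphi=e^{-X_\Sigma}$ is
bounded and $\M$-flat in $\Sigma$. For a large $r_0$ consider the Cauchy--Heine transforms
$$
f(x)=\int_{r_0}^\infty\frac{\varphi(s)}{x-s}\,ds\quad(0<\theta<2\pi),\qquad
\wh f=\sum_{p\ge0}z^{p+1}\int_{r_0}^\infty s^p\varphi(s)\,ds\in\C[[z]]_\M .
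$$
Turning the path of integration slightly, we see that $f$ extends to
$-\ep<\theta<2\pi+\ep$, $|x|>2r_0$, with $f\sim_\M\wh f$ uniformly, and that
$f(e^{2\pi i}x)-f(x)=2\pi i\varphi(x)$ for $|\theta|<\ep$. Finitely many applications of
this relation, all at points of $\Sigma$, continue $f$ to the $\M$-wide region
$[\Sigma,e^{2\pi i}\Sigma]$. There $f$ is bounded and $f\sim_\M\wh f$. So $\wh f$ is finely
$\M$-summable, and it diverges because its sum is not single-valued.
\end{proof}

\begin{cor}
Let $\bL$ and $\M$ admit nonzero proximate orders. Then
$\C\{z\}^\sharp_\bL\cap\C\{z\}^\sharp_\M=\C\{z\}$ if and only if $\bL$ and $\M$ are not
equivalent.
\end{cor}

\begin{rema}\label{r.alg}
\begin{enumerate}[(i)]
\item Consider a totally ordered family of $\M$-critical regions, invariant under
$e^{\pm2\pi i}$, in which $[\Sigma,\Sigma']$ is $\M$-wide whenever $\Sigma\le\Sigma'$ are
distinct. The series whose singular regions can be chosen in this family form an algebra
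stable under $z\,d/dz$, since two systems of singular regions can be merged. The rotations
of one critical region are such a family. For $\omega_\M(r)\asymp r\log r$, so are the
regions with edges $d+s/t\pm\frac\pi2(1-1/t)$, $(d,s)\in\R^2$, by Lemma~\ref{l.geo}(iv).
\item For sequences admitting nonzero proximate orders, Theorem~\ref{t.taub} implies
\cite[Th.~3.11]{JKLS}. Indeed, let $\omega(\bL)<\gamma<\omega(\M)$ and
$\wh f\in\C\{z\}_\M\cap\C[[z]]_\bL$. By Corollary~\ref{c.relW}, $\wh f$ is finely
$(p!^\gamma)$-summable, with sectors as singular regions. As $(p!^\gamma)\precsim\bL$
fails, $\wh f$ converges.
\end{enumerate}
\end{rema}

\section{Multisummability}\label{s.multi}

Following Balser, we define multisummability by decomposition.

\begin{defi}\label{d.multi}
Let $\underline\M=(\M_1,\dots,\M_n)$ be weight sequences, and let
$\underline G=(G_1\supset\dots\supset G_n)$ be regions such that $G_j$ is $\M_j$-wide. Let
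$q\in\N$ be such that $G_1$ has opening smaller than $2\pi q$. A series
$\wh f\in\C[[z^{1/q}]]$ is \emph{$\underline\M$-summable in $\underline G$} if
$\wh f=\wh f_1+\dots+\wh f_n$, where $\wh f_j\in\C[[z^{1/q}]]_{\M_j}$ is $\M_j$-summable in
$G_j$, with sum $f_j$. The function $f_1+\dots+f_n$ in $G_n$ is called its
\emph{multisum}.
\end{defi}

The uniqueness of the multisum will follow from the reconstruction formula, for which we
now prepare the tools.

\subsection{Borel transform of quasi-functions}

Let $\cD'_+$ be the space of distributions on $\R$ supported in $[0,\infty)$. If $F$ is
holomorphic and tempered in $G$, it has polynomial growth in a half-plane
$\Re X\ge\sigma$. Its \emph{Borel transform} $\cB F=\cB_GF$ is given by
$$
\langle\cB F,\phi\rangle:=\frac1{2\pi i}\int_{\Re X=\sigma}F(X)\check\phi(X)\,dX,\qquad
\check\phi(X):=\int e^{\xi X}\phi(\xi)\,d\xi,\qquad\phi\in C_c^\infty(\R).
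$$
We recall (see \cite[Sect.~7.4]{Hor}) that $\cB F\in\cD'_+$, that $e^{-\sigma\xi}\cB F$ is
a tempered distribution, and that $\cB$ is inverse to the Laplace transform
$\cL g(X)=\langle g,e^{-\xi X}\rangle$. Moreover, $\cB F$ vanishes on $(-\infty,T)$ if and
only if $e^{TX}F$ has polynomial growth in a half-plane. By Phragm\'en--Lindel\"of, this
amounts to $\type(F)\le-T$.

Now let $G$ be adapted to $\bL$ and $u\in\cQ_\bL(G)$. By \eqref{e.unif} and
Lemma~\ref{l.PL}(i), for every $T>0$ there is a tempered holomorphic function $F$ with
$\type(u-F)\le-T$. We define $\cB u\in\cD'_+$ by
$$
\cB u:=\cB F\quad\text{on }(-\infty,T).
$$
By the preceding paragraph these definitions are compatible, and they depend neither on
$F$ nor on $\bL$. Also $\cB u=0$ exactly when $\type(u)=-\infty$. So Theorem~\ref{t.relW}
says that
\begin{equation}\label{e.ker}
\cB u=0\quad\text{if and only if}\quad u\text{ is $\bL$-flat in }G .
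\end{equation}

\begin{lemma}\label{l.conv}
Let $G$ be adapted to $\bL$ and $u\in\cQ_\bL(G)$. Let $F_r$ be holomorphic in $G(r)$, for
$r$ running through a family of values tending to infinity. Suppose that
$$
|F_r-u|\le C(|x|/\delta_G)^\ell e^{-c\,\omega_\bL(r)\delta_G(x)}\quad\text{in }G(r),
$$
with constants independent of $r$. Then $\cB F_r\to\cB u$ in the sense of distributions.
\end{lemma}

\begin{proof}
Put $\sigma=2h_G(r)$ and $T=\ep\lambda(\sigma)$. Here $\ep\le\ep_0$ is fixed so small that
$T\Re X\le c\,\omega_\bL(r)\delta_G$ on $|X|=2\sigma$. Take $F$ from Lemma~\ref{l.PL}(i)
and let $E=F_r-F$. With constants independent of $r$, we have $|E|\le C\rho^\ell$ in
$H_\sigma$, and $|E|\le C\rho^\ell e^{-T\Re X}$ on $|X|=2\sigma$.

Let $\phi$ be a test function supported in $(-\infty,\xi_0]$. For large $r$ we have
$T>\xi_0$, and so $\langle\cB F_r-\cB u,\phi\rangle=\langle\cB E,\phi\rangle$. Since
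$|\check\phi(X)|\le C|X|^{-2\ell-2}e^{\xi_0\Re X}$ for $\Re X\ge0$, we may move the line of
integration to the boundary of $\{\Re X>1,\ |X|>2\sigma\}$. There
$|E\check\phi|\le C|X|^{-2}$, so the integral is $O(1/\sigma)$.
\end{proof}

\begin{cor}\label{c.formal}
Let $G$ be adapted to $\M$ and $\wh f=\sum a_\nu z^\nu\in\C[[z^{1/q}]]_\M$. Then the
\emph{formal Borel transform}
$$
\wh\cB_G\wh f:=\lim_{p\to\infty}\sum_{\nu<p}a_\nu\,\cB_G(x^{-\nu})
$$
exists in $\cD'_+$ and equals $\cB_GD$, with $D$ as in Lemma~\ref{l.dyn}.
\end{cor}

\begin{proof}
We have $D\in\cQ_\M(G)$. If $A$ is the constant in $D\sim_\M\wh f$ and $r=Am_p$, the
$p$-th remainder is at most $CM_pm_p^{-p}=Ce^{-\omega_\M(r/A)}$ for $|x|\ge r$. So
Lemma~\ref{l.conv} applies.
\end{proof}

Since $h_G=o(\omega_\M)$, the variable $X_G$ is slower than the level $\M$. This is why
the series converges on the whole real line and no analytic continuation is needed.

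\subsection{Acceleration operators}

In general the Laplace integral of $\cB u$ diverges. We truncate it by cut-off functions
of Ehrenpreis type (cf.~\cite[Sect.~1.3]{Hor}). Fix $\kappa\in C_c^\infty(0,1)$ with
$\kappa\ge0$ and $\int\kappa=1$. For $T,\sigma\ge1$ put
$$
\chi_{T,\sigma}:=\mathbf 1_{(-\infty,T]}*\kappa*(\sigma\mathbf 1_{[0,1/\sigma]})^{*N},
\qquad N=\lceil(T+1)\sigma\rceil .
$$
This function is smooth, equals $1$ on $(-\infty,T]$ and vanishes on $[2T+3,\infty)$.

\begin{lemma}\label{l.trunc}
Let $T\ge1$ and $\sigma\ge2$, and let $F$ be holomorphic in $H_{\sigma/2}$ with
$|F|\le K\rho^\ell$. Then
$$
|\cL(\chi_{T,\sigma}\cB F)-F|\le C_\ell KT^{\ell+1}\rho^{3\ell+1}e^{-T\Re X}
\quad\text{in }H_{12\sigma}.
$$
\end{lemma}

\begin{proof}
Put
$$
Q(s):=-\int e^{s\xi}\chi_{T,\sigma}'(\xi)\,d\xi
=e^{Ts}\,\check\kappa(s)\Big(\frac{e^{s/\sigma}-1}{s/\sigma}\Big)^N .
$$
Let $X\in H_{12\sigma}$ and $b>\max\{\sigma,\Re X\}$. The function
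$e^{(b-X)\xi}\chi_{T,\sigma}(\xi)$ is in the Schwartz class, so
$$
\cL(\chi_{T,\sigma}\cB F)(X)=\frac1{2\pi i}\int_{\Re Y=b}F(Y)\frac{Q(Y-X)}{Y-X}\,dY .
$$
Let $\eta=\min\{\Re X/2,1/T\}$ and move the path to the boundary of
$\{\Re Y>\eta,\ |Y|>\sigma\}$. This is allowed by the rapid decay of $\check\kappa$ in
vertical strips, and it produces the residue $F(X)$. On the new path write $s=Y-X$. We
have $|F(Y)|\le K|Y|^{2\ell}\eta^{-\ell}$ there.

On the vertical parts $\Re s\le-\eta$. Hence
$|Q(s)|\le C_\ell(1+|s|)^{-2\ell-2}e^{-T\Re X}$, while $|s|\ge\eta$ and
$|Y|\le|X|(1+|s|)$. On the circular part $|s|\ge11\sigma$ and $\Re s\le\sigma-\Re X$. As
$(e+1)/11<1/e$, we get there
$$
|Q(s)|\le e^{T(\sigma-\Re X)}e^{\sigma}\Big(\frac{e+1}{11}\Big)^N\le e^{-T\Re X}.
$$
So the remaining integral is at most $C_\ell K|X|^{2\ell}\eta^{-\ell-1}e^{-T\Re X}$. It
remains to note that $|X|\le\rho$ and $1/\eta\le2T\rho$.
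\end{proof}

\begin{defi}
Let $G$ be adapted to $\bL$ and $\lambda=\lambda_{\bL,G}$. For $g\in\cD'_+$, $\ep>0$ and
large $\sigma$, we define the \emph{truncated Laplace transform}
$$
\cL^\ep_\sigma g:=\cL(\chi_{\ep\lambda(\sigma),\sigma}\,g),
$$
an entire function of $X=X_G$. We say that $g$ has \emph{$\bL$-growth}, and write
$g\in\cO^\bL(G)$, if there are $\ep,C,\ell$ such that $|\cL^\ep_\sigma g|\le C\rho^\ell$
in $H_{12\sigma}$ for all large $\sigma$.

For any region $G$, we write $g\in\cO^\infty(G)$ if $g=\cB_GF$ for a tempered holomorphic
function $F$ in $G$. This means that $\cL g$ converges in a half-plane and extends to such
a function, which we denote by $\cL_Gg$.
\end{defi}

\begin{pro}\label{p.image}
Let $G$ be adapted to $\bL$. Then $\cB_G$ maps $\cQ_\bL(G)$ onto $\cO^\bL(G)$. If
$g=\cB_Gu$ and $\ep$ is small enough, there are $C,\ell$ such that for all large $\sigma$
\begin{equation}\label{e.approx}
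|\cL^\ep_\sigma g-u|\le C\rho^\ell e^{-\ep\lambda(\sigma)\Re X}\quad\text{in }H_{12\sigma}.
\end{equation}
\end{pro}

\begin{proof}
Let $g=\cB u$ and $T=\ep\lambda(\sigma)\ge1$. If $\ep$ is small, \eqref{e.unif} allows us
to apply Lemma~\ref{l.PL}(i) in $H_{\sigma/2}$ with $6T$ in place of $T$. The resulting
function $F$ satisfies $\cB F=g$ on $(-\infty,6T)$, which contains the support of
$\chi_{T,\sigma}$. As $\lambda$ is doubling, $T$ is bounded by a fixed power of $\sigma$,
and so by a fixed power of $\rho$ in $H_{12\sigma}$. Now Lemma~\ref{l.trunc} gives
\eqref{e.approx}, and in particular $g\in\cO^\bL(G)$.

Conversely, let $g\in\cO^\bL(G)$ and $F_\sigma=\cL^\ep_\sigma g$. As $\lambda$ is almost
increasing, there is $c>0$ such that $\cB F_{\sigma'}=g$ on $(-\infty,4c\lambda(\sigma))$
whenever $\sigma'\ge\sigma$. By Lemma~\ref{l.PL}(ii),
\begin{equation}\label{e.diff}
|F_{\sigma'}-F_\sigma|\le C\rho^\ell e^{-c\lambda(\sigma)\Re X}\quad\text{in }H_{24\sigma'},
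\qquad\sigma'\ge\sigma .
\end{equation}
Take a smooth partition of unity $(\psi_k)_{k\ge k_0}$ near infinity, with uniformly
bounded gradients and with $\psi_k$ supported in $2^{k+6}<|X|<2^{k+8}$. The function
$u=\sum_k\psi_kF_{2^k}$ is tempered. Where $\psi_k$ and $\psi_{k+1}$ overlap we have
$\partial_{\overline X}u=(F_{2^{k+1}}-F_{2^k})\partial_{\overline X}\psi_{k+1}$, and
elsewhere $u$ is holomorphic. So $u\in\cQ_\bL(G)$, by \eqref{e.diff} and because $\lambda$
is doubling. For fixed $\sigma$, \eqref{e.diff} also gives
$\type(u-F_\sigma)\le-c\lambda(\sigma)$. Thus $\cB u=\cB F_\sigma=g$ on
$(-\infty,c\lambda(\sigma))$, and we let $\sigma\to\infty$.
\end{proof}

\begin{pro}\label{p.acc}
Let $G'\subset G$ be regions adapted to $\bL$, and let $g\in\cO^\bL(G)$. For every small
enough $\ep$, the \emph{acceleration}
$$
\cA_{G',G}\,g:=\lim_{\sigma\to\infty}\cB_{G'}\big((\cL^\ep_\sigma g)\circ X_G\big)
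$$
exists in $\cD'_+$ and is independent of $\ep$. For every $u\in\cQ_\bL(G)$ we have
$\cA_{G',G}\,\cB_Gu=\cB_{G'}u$.
\end{pro}

\begin{proof}
Write $g=\cB_Gu$, and define $r$ by $h_G(r)=24\sigma$. Then $X_G$ maps $G(r)$ into
$H_{12\sigma}$, and $\lambda(\sigma)\Re X_G\gtrsim\omega_\bL(r)\delta_G$ in $G(r)$. Since
$\delta_G\ge\delta_{G'}$ in $G'$, we have $u\in\cQ_\bL(G')$, and \eqref{e.approx} gives
the hypothesis of Lemma~\ref{l.conv} in $G'$. So the limit is $\cB_{G'}u$.
\end{proof}

Thus $\cA_{G',G}\,g$ is the integral of $g$ against \'Ecalle's kernel
$\cB_{G'}(e^{-\xi X_G})$, evaluated by means of explicit convergence factors. It is
defined even when $G$ and $G'$ have the same opening or a common edge.

\subsection{Multisummability via quasi-functions and via iterated Laplace transforms}

The last tool is a Ramis--Sibuya type lemma which keeps temperedness up to the edges.

\begin{lemma}\label{l.RS}
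Let $G$ be adapted to $\bL$, with opening smaller than $2\pi q$, and let
$u\in\cQ_\bL(G)$. There are a tempered holomorphic function $F$ and a series
$\wh v\in\C[[z^{1/q}]]_\bL$ such that $u-F\sim_\bL\wh v$ in $G$.
\end{lemma}

\begin{proof}
We first make $u$ holomorphic near the edges. The function
$\varpi(\sigma)=\sigma\lambda(\sigma)$ is nondecreasing and doubling, so
$\varpi(s)/\varpi(r)\le C(s/r)^{N-1}$ for some integer $N\ge2$ and all
$s\ge r\ge2^{k_0}$. For $0<\arg\zeta<\pi/(2N)$ put
$$
P(\zeta):=\sum_{k\ge k_0}\varpi(2^k)\frac{s_k}{1+s_k},\qquad s_k=(2^{-k}\zeta)^N .
$$
Since $\Im\frac{s_k}{1+s_k}=\frac{\Im s_k}{|1+s_k|^2}\asymp
\min\{|s_k|,|s_k|^{-1}\}\arg\zeta$, we get $\Im P(\zeta)\asymp\varpi(|\zeta|)\arg\zeta$.
Hence $\Phi(X):=-iP(iX)$ satisfies $\Re\Phi\asymp\lambda(|X|)\Re X$ in
$$
\Omega=\{X\in H_\sigma:\ \arg X<-\pi/2+\pi/(2N)\},
$$
for large $\sigma$. If $\ep$ is small, $e^{\ep\Phi}\partial_{\overline X}u$ is bounded by
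$C\rho^\ell$ in $\Omega$. By \eqref{e.S}, the function
$v_-=e^{-\ep\Phi}S(e^{\ep\Phi}\partial_{\overline X}u)$ satisfies
$$
\partial_{\overline X}v_-=\partial_{\overline X}u,\qquad
|v_-|\le C\rho^{\ell+2}e^{-c\lambda(|X|)\Re X}\quad\text{in }\Omega .
$$
We subtract $\psi(\arg X)v_-$ from $u$, where $\psi$ is smooth, equals $1$ near $-\pi/2$
and vanishes beyond $-\pi/2+\pi/(3N)$. We proceed symmetrically at the other edge. This
changes $u$ by an $\bL$-flat quasi-function. So we may assume that $\db u$ is supported
in $\{\delta_G\ge c\}$, and then $|\db u|\le Ce^{-c\,\omega_\bL(|x|)}$ in $G(r)$.

For large $r$, the variable $y=x^{-1/q}$ maps $G(r)$ injectively onto a subset $\Omega'$
of the unit disc. The function $\varphi=\partial u/\partial\overline y$ satisfies
$|\varphi(y)|\le CA^pL_p|y|^{q(p+1)}$ for every $p$. Put
$$
v(y):=\frac1\pi\iint_{\Omega'}\frac{\varphi(\eta)}{y-\eta}\,dA(\eta),
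\qquad\text{and note that}\qquad
\frac1{y-\eta}=-\sum_{j<qp}\frac{y^j}{\eta^{j+1}}+\frac{(y/\eta)^{qp}}{y-\eta}.
$$
It follows that $v\sim_\bL\wh v$ uniformly, for a series $\wh v\in\C[[z^{1/q}]]_\bL$. In
particular $v$ is bounded, so $F=u-v$ is holomorphic and tempered.
\end{proof}

We can now prove the main result. No assumption is made on the growth indices or on the
differences between the openings.

\begin{theo}\label{t.main}
Let $\M_n\precsim\dots\precsim\M_1$ be weight sequences, and let
$G_1\supset\dots\supset G_n$ be regions such that $G_j$ is adapted to $\M_j$. Let $q\in\N$
be such that $G_1$ has opening smaller than $2\pi q$. For
$\wh f\in\C[[z^{1/q}]]_{\M_1}$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\wh f$ is $\underline\M$-summable in $\underline G$.
\item There are $u_j\in\cQ_{\M_{j+1}}(G_j)$ for $1\le j<n$, and a tempered holomorphic
function $u_n$ in $G_n$, such that $u_1\sim_{\M_1}\wh f$ in $G_1$ and $u_j-u_{j-1}$ is
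$\M_j$-flat in $G_j$ for $2\le j\le n$.
\item The distributions defined successively by $g_1:=\wh\cB_{G_1}\wh f$ and
$g_{j+1}:=\cA_{G_{j+1},G_j}\,g_j$ satisfy $g_j\in\cO^{\M_{j+1}}(G_j)$ for $1\le j<n$, and
$g_n\in\cO^\infty(G_n)$.
\end{enumerate}
In that case the multisum $f$ does not depend on the decomposition, and
\begin{equation}\label{e.formula}
f=u_n=\cL_{G_n}\circ\cA_{G_n,G_{n-1}}\circ\dots\circ\cA_{G_2,G_1}\circ\wh\cB_{G_1}\wh f .
\end{equation}
These series form a differential algebra for $z\,d/dz$, and $\wh f\mapsto f$ is an
injective homomorphism of differential algebras.
\end{theo}

\begin{proof}
Since $G_j\supset G_{j+1}$, the region $G_j$ is also adapted to $\M_{j+1}$. So the
statements make sense. Note that $\cQ_{\M_{j+1}}(G_j)\subset\cQ_{\M_j}(G_j)$. Let $u_0$ be
the function of Lemma~\ref{l.dyn} for $\wh f$ and $\M_1$. The asymptotic conditions in
(ii) then say that $u_j-u_{j-1}\in\cQ_{\M_j}(G_j)$ is $\M_j$-flat for $1\le j\le n$. By
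\eqref{e.ker} they are equivalent to
\begin{equation}\label{e.chain}
\cB_{G_j}u_j=\cB_{G_j}u_{j-1},\qquad1\le j\le n .
\end{equation}

(i)$\implies$(ii) Let $D_j$ be the function of Lemma~\ref{l.dyn} for $\wh f_j$ and $\M_j$.
Put
$$
u_j:=f_1+\dots+f_j+D_{j+1}+\dots+D_n,\qquad1\le j\le n .
$$
Then $u_j\in\cQ_{\M_{j+1}}(G_j)$ for $j<n$, $u_1\sim_{\M_1}\wh f$, and
$u_j-u_{j-1}=f_j-D_j$ is $\M_j$-flat for $j\ge2$. Moreover $u_n=f_1+\dots+f_n$.

(ii)$\implies$(i) For $1\le j<n$, Lemma~\ref{l.RS} gives $u_j=F_j+v_j$, where $F_j$ is
holomorphic and tempered in $G_j$, and $v_j\sim_{\M_{j+1}}\wh v_j$ in $G_j$. Put $F_0=0$,
$v_0=u_0$, $\wh v_0=\wh f$, and $F_n=u_n$, $v_n=0$, $\wh v_n=0$. The function
$$
f_j:=F_j-F_{j-1}=(u_j-u_{j-1})+v_{j-1}-v_j
$$
is holomorphic and tempered in $G_j$, and $f_j\sim_{\M_j}\wh f_j:=\wh v_{j-1}-\wh v_j$
there. Finally, $\sum_j\wh f_j=\wh f$.

(ii)$\implies$(iii) By Corollary~\ref{c.formal} and \eqref{e.chain},
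$g_1=\cB_{G_1}u_0=\cB_{G_1}u_1$. Suppose that $g_j=\cB_{G_j}u_j$ with $j<n$. Then
$g_j\in\cO^{\M_{j+1}}(G_j)$ by Proposition~\ref{p.image}, and
$g_{j+1}=\cB_{G_{j+1}}u_j=\cB_{G_{j+1}}u_{j+1}$ by Proposition~\ref{p.acc} and
\eqref{e.chain}. In the end $g_n=\cB_{G_n}u_n$, so $g_n\in\cO^\infty(G_n)$ and
$u_n=\cL_{G_n}g_n$. Together with the first implication, this proves \eqref{e.formula} for
every decomposition, and hence the uniqueness of the multisum.

(iii)$\implies$(ii) By Proposition~\ref{p.image} we can write $g_j=\cB_{G_j}u_j$, with
$u_j\in\cQ_{\M_{j+1}}(G_j)$ for $j<n$ and $u_n=\cL_{G_n}g_n$. By Corollary~\ref{c.formal}
and Proposition~\ref{p.acc}, also $g_j=\cB_{G_j}u_{j-1}$ for $1\le j\le n$. This is
\eqref{e.chain}.

If $(u_j)$ and $(\widetilde u_j)$ satisfy (ii) for two series, then
$(u_j\widetilde u_j)$ satisfies (ii) for their product, because a flat function times a
tempered one is flat. Cauchy's estimates on discs of radius $c\delta_{G_j}$ in the
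$w$-plane show that $z\,d/dz=-d/dw$ preserves $\M_j$-summability in $G_j$ and commutes with
the sum. So it preserves (i) and commutes with the multisum. Lastly
$f\sim_{\M_1}\wh f$ in $G_n$, which gives injectivity.
\end{proof}

\begin{rema}
By (ii), the multisummability of a series in $\C[[z]]$ does not depend on the choice of
$q$. If the $\M_j$ admit nonzero proximate orders and $\omega(\M_1)<2$, the classes
of~\cite{JKLS} are obtained with $q=1$. One takes for $G_j$ the sector with bisector
$-d_j$ and opening $\pi\omega(\M_j)+\ep$, and forms the union over small $\ep>0$
(Remark~\ref{r.old}).
\end{rema}

\subsection{Arbitrary weight sequences}

Sequences with the same index need not be comparable~\cite[Ex.~3.3]{JKLS}. This is no
obstacle to summation.

\begin{cor}\label{c.arb}
In the situation of Definition~\ref{d.multi}, with arbitrary weight sequences, the
multisum depends only on $\wh f$ and $\underline G$. There are sequences
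$\M_j'\succsim\M_j$ satisfying the hypotheses of Theorem~\ref{t.main}, so that it is given
by \eqref{e.formula}. The series which are $\underline\M$-summable in $\underline G$ for
some $\underline\M$ form a differential algebra, on which the multisum is an injective
homomorphism.
\end{cor}

\begin{proof}
Choose a continuous, increasing and doubling function $\mu\to\infty$ such that
$\mu\le\omega_{\M_j}/h_{G_j}$ for all $j$ and large $r$. Let $\M_j'$ be a weight sequence
whose $p$-th quotient is $(\mu h_{G_j})^{-1}(p)$ for large $p$. The function
$\mu h_{G_j}$ is doubling, and it remains eventually increasing after division by a small
positive power of $r$. So the integral formula for the associated function gives
$\omega_{\M_j'}\asymp\mu h_{G_j}$, and $G_j$ is adapted to $\M_j'$. Moreover
$\omega_{\M_j'}\lesssim\omega_{\M_j}$, and
$\omega_{\M_j'}\lesssim\omega_{\M_{j+1}'}$ by Lemma~\ref{l.geo}(ii). Hence
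$\M_j\precsim\M_j'$ and $\M_{j+1}'\precsim\M_j'$. The same $\mu$ can be chosen for two
given tuples $\underline\M$, so all the claims follow from Theorem~\ref{t.main} for
$\underline\M'$.
\end{proof}

\section{An example with the levels $1$ and $1^+$}\label{s.ex}

Let $\M_1=(p!)$, and let $\M_2$ be a weight sequence with quotients $p/\log p$ for large
$p$. Then $\omega_{\M_1}(r)\asymp r$ and $\omega_{\M_2}(r)\asymp r\log r$, so both indices
equal $1$. Consider the regions
$$
G_1:\ |\theta|<\frac{3\pi}4,\qquad\qquad
G_2:\ -\frac\pi2<\theta<\frac\pi2-\frac{2\pi}{3t}.
$$
By Lemma~\ref{l.geo}(iv), $h_{G_2}(r)\asymp r(\log r)^{2/3}$. So $G_j$ is adapted to
$\M_j$ for $j=1,2$. Put
$$
\wh f_1=z+\frac{z^2}2+\sum_{p\ge1}B_{2p}z^{2p+1},\qquad
\wh f_2=\sum_{p\ge0}b_pz^{p+1},\qquad b_p=\sum_{k\ge0}\frac{k^p}{k!^3},
$$
where the $B_{2p}$ are the Bernoulli numbers. These series are formal solutions,
respectively, of
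$$
y(x)-y(x+1)=x^{-2}\qquad\text{and}\qquad x^3y(x)-y(x-1)=b_0x^2+b_1x+b_2 .
$$

\begin{pro}
The series $\wh f=\wh f_1+\wh f_2$ has the following properties.
\begin{enumerate}[(i)]
\item It is $(\M_1,\M_2)$-summable in $(G_1,G_2)$.
\item It is not summable for any single weight sequence in any region $G$ such that
$G\subset G_2$ or $G_2\subset G\subset G_1$.
\item It is not multisummable in the multidirection $(0,\dots,0)$ in the sense
of~\cite{JKLS}, for any choice of sequences.
\end{enumerate}
\end{pro}

\begin{proof}
(i) It is classical that $\wh f_1$ is the Gevrey-$1$ expansion of $f_1=(\log\Gamma)''$ in
$|\theta|<\pi$. So it is $\M_1$-summable in $G_1$. Next, let
$$
R(x)=\sum_{k\ge0}\frac{1}{k!^3\,(x-k)},\qquad
E(x)=\frac{2\pi i}{\Gamma(x+1)^3(e^{2\pi ix}-1)},\qquad f_2=R-E .
$$
The residues cancel, so $f_2$ is entire. Since $\log k!\asymp\omega_{\M_2}(k)$, we have
$b_p\le e\sup_kk^p/k!^2\le CA^pM_{2,p}$. At distance at least $1/4$ from the integers,
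$$
\Big|R(x)-\sum_{j<p}b_jx^{-j-1}\Big|\le4b_p|x|^{-p}.
$$
At the same points, for $|\theta|\le3\pi/4$, Stirling's formula gives
\begin{equation}\label{e.stir}
\log|E(x)|=-|x|\Big(3(t-1)\cos\theta-3\theta\sin\theta+2\pi\max\{0,-\sin\theta\}\Big)+O(t).
\end{equation}
For large $t$, the bracket is at least $c$ in $G_2$, and at least $c_\ep t$ where
$\delta_{G_2}\ge\ep$. With the maximum principle in the discs around the integers, we
conclude that $f_2$ is bounded and $f_2\sim_{\M_2}\wh f_2$ in $G_2$.

(ii) Suppose that $\wh f$ is $\bL$-summable in an $\bL$-wide region $G$ of this kind.
Since $|B_{2p}|^{1/(2p)}\asymp p$ and $b_p^{1/p}=o(p)$, we have $\M_1\precsim\bL$. Hence
$h_G(r)=o(r)$, and Lemma~\ref{l.geo}(ii) excludes $G\subset G_2$. So
$G_2\subset G\subset G_1$. By Corollary~\ref{c.arb} for this chain of three regions, the
sum in $G$ is $f_1+f_2$. Thus $f_2$ is tempered in $G$.

On the curve $\theta=\pi/2-\alpha/t$ the bracket in \eqref{e.stir} tends to
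$3\alpha-3\pi/2$, and on $\theta=-\pi/2+\alpha/t$ it tends to $3\alpha+\pi/2$. So
$|f_2|\ge e^{c|x|}$ on the first curve if $\alpha<\pi/2$, and on the second if
$\alpha<-\pi/6$. Far out, these curves therefore contain no point of $G$ with
$\delta_G\ge c/t$. It follows that $G$ is contained in the region with edges
$-\pi/2-\pi/(4t)$ and $\pi/2-5\pi/(12t)$. By Lemma~\ref{l.geo}(ii) and (iv),
$h_G(r)\gtrsim r(\log r)^{1/6}$, a contradiction.

(iii) If $\M$ admits a nonzero proximate order, then $\M\precsim(p!^\gamma)$ for every
$\gamma>\omega(\M)$. So a series which is $\M$-summable in direction $0$ is $k$-summable in
direction $0$ for some $k$. As $\wh f_1$ is $1$-summable in that direction, the failure of
(iii) would give $\wh f_2=\wh g_1+\dots+\wh g_n$, with $\wh g_j$ being $k_j$-summable in
direction $0$ and $k_1<\dots<k_n$. Take $n$ minimal, and put $1/k=1/k_1-1/k_2$, where
$k_2=\infty$ if $n=1$.

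The Borel transform of order $k_1$ of each $\wh g_j$ converges, and it continues along the
positive axis with exponential growth of order at most $k$ (see~\cite{Balser}). Hence the
same is true for $\wh f_2$, whose coefficients are nonnegative. By Pringsheim's theorem its
Borel transform is entire, and it has the same growth in the whole plane. So $\wh f_2$ is
of Gevrey order $1/k_2$. If $n=1$ this means that $\wh f_2$ converges, which is false
because $b_p^{1/p}\to\infty$. If $n>1$, then $\wh g_1$ is also of Gevrey order $1/k_2$. By
Corollary~\ref{c.relW} it is $k_2$-summable in direction $0$, against the minimality
of~$n$.
\end{proof}

\end{document}
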